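# Counting cliques by deleting one vertex: a short proof of the Bohman–Mubayi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohman and Mubayi bounded the independence number of a graph from below in terms of its numbers of vertices and of $s$-cliques. We prove their theorem by a single induction that deletes one vertex of large degree. The proof uses no Turán theorem, convexity or probability. In a separate section we give a short, self-contained proof of the logarithmic refinements due to Bohman and Mubayi ($s=3$) and Post ($s\ge4$).

## 1. Introduction

Write $\alpha(G)$ for the independence number of a graph $G$, and $k_s(G)$ for its number of copies of $K_s$. Put $x_+=\max\{x,0\}$. Logarithms are natural.

Erdős [6] asked how small $k_s(G)$ can be, given the order and the independence number of $G$. The main theorem of Bohman and Mubayi treats this question when the independence number is allowed to grow.

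**Theorem 1** (Bohman–Mubayi [3, Theorem 1]). *For every $s\ge2$ there is $c_s>0$ such that every graph $G$ with $n$ vertices and $t$ copies of $K_s$ satisfies*

$$
\alpha(G)\ge
\begin{cases}
c_s\,n^{1/(s-1)} & \text{if } t\le n^{s/2},\\[2pt]
c_s\,(n^s/t)^{1/\binom s2} & \text{if } t\ge n^{s/2}.
\end{cases}
$$

### Previous proofs

The original proof has two cases. For small $t$ it uses Turán's theorem, Jensen's inequality and an auxiliary random variable to find a neighbourhood that is large and also has few cliques. For large $t$ it reduces to the first case by random sampling, a concentration estimate and Markov's inequality.

The simplest previous proof I know is due to Post [9, §1.2]. It applies Turán's theorem in the common neighbourhood of every ordered clique. Jensen's inequality then gives a relation among three consecutive clique counts. This yields two bounds on ratios of clique counts, one for the intermediate steps and one for the last step. An induction keeps the ratios in the ranges where those bounds apply, and the ratios are finally multiplied together.

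There is also a familiar greedy count of cliques in locally dense graphs; see [2, Lemma 3.1]. In that form, combined with Turán's theorem, it gives the exponent $\binom{s+1}2$ in place of the required $\binom s2$.

Theorem 1 can be improved by logarithmic factors. For $s=3$ this is [3, Theorem 2], of which Harris [7] gave another proof using Johansson's colouring theorem. For $s\ge4$ it is [9, Theorem 1.3]. Both [3] and [9] quote a theorem of Ajtai, Komlós and Szemerédi [1] for this improvement.

### What is new

The contribution of this note is a simpler proof of Theorem 1, for all $s$, $n$ and $t$. We replace the theorem by an inequality that can be proved by deleting a single vertex.

**Theorem 2.** *Let $a$ and $s$ be positive integers, and put $r_s=a+a^2+\dots+a^{s-1}$, with $r_1=0$. Every $n$-vertex graph $G$ with $\alpha(G)\le a$ satisfies*

$$
k_s(G)\ \ge\ \frac{(n-r_s)_+^{\,s}}{s!\,a^{\binom s2}}.
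$$

The proofs in [3] and [9] average over neighbourhoods. They need Turán's theorem to bound the average degree, and convexity to handle neighbourhoods of unequal sizes. Our induction needs only *one* vertex of large degree, which the pigeonhole principle supplies. It has no sampling, no ratios and no separate treatment of the two ranges of $t$.

The individual moves are classical. Deleting a vertex of extreme degree is a standard way to prove Turán's theorem, and recursing into a neighbourhood goes back to Erdős and Szekeres [5]. What is new, as far as I know, is that these two moves alone prove Theorem 1.

Section 2 is the complete proof and quotes no other result. Section 3, on logarithmic factors, is not needed for Theorem 1.

## 2. The proof

**Proof of Theorem 2.** Fix $a$ and use induction on $n$, for all $s$ at once. Put $x=n-r_s$. The claim is trivial if $s=1$ or $x\le0$, so assume $s\ge2$ and $x\ge1$.

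A maximal independent set has at most $a$ vertices, and their closed neighbourhoods cover $G$. Hence some vertex $v$ has

$$
|N(v)|\ \ge\ \frac na-1\ =\ r_{s-1}+\frac xa .
$$

Every $s$-clique either avoids $v$ or contains it. The graphs $G-v$ and $G[N(v)]$ have fewer than $n$ vertices and independence number at most $a$. By induction,

$$
\begin{aligned}
k_s(G)&=k_s(G-v)+k_{s-1}(G[N(v)])\\
&\ge\frac{(x-1)^s}{s!\,a^{\binom s2}}+\frac{(x/a)^{s-1}}{(s-1)!\,a^{\binom{s-1}2}}
=\frac{(x-1)^s+sx^{s-1}}{s!\,a^{\binom s2}}
\ge\frac{x^s}{s!\,a^{\binom s2}}.\qquad\blacksquare
\end{aligned}
$$

**Proof of Theorem 1.** Take $a=\alpha(G)$. Since $r_s\le sa^{s-1}$ and $s!\le s^s$, Theorem 2 gives

$$
n\ \le\ s\,a^{s-1}+s\,t^{1/s}a^{(s-1)/2}.
$$

One of the two terms is at least $n/2$. Therefore

$$
a\ \ge\ (2s)^{-2/(s-1)}\min\Big\{n^{1/(s-1)},\ (n^s/t)^{1/\binom s2}\Big\},
$$

where the second entry is $\infty$ if $t=0$. The first entry is the minimum exactly when $t\le n^{s/2}$. $\blacksquare$

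The constant $c_s=(2s)^{-2/(s-1)}$ is at least $1/16$ for every $s\ge2$, and tends to $1$ as $s\to\infty$.

## 3. The logarithmic factors

The same shape of induction hypothesis, a shifted power of $n$, also shortens the proof of the logarithmic refinements. Let $m_s=m_s(G)=s!\,k_s(G)$ be the number of ordered $s$-cliques. Throughout this section $a\ge e^{64}$ is an integer and

$$
p=\frac{\log a}{64a},\qquad\text{so that}\qquad a^{-1}\le p\le a^{-1/2}.
$$

**Theorem 3.** *For every $s\ge1$, every $n$-vertex graph $G$ with $\alpha(G)\le a$ satisfies*

$$
m_s(G)\ \ge\ F_s(n):=\frac{p^{\binom s2}}{ap}\,\big(n-ap^{2-s}\big)_+^{\,s}.
$$

In particular, for fixed $s\ge2$ and $n\ge 2\cdot64^{s-2}a^{s-1}/(\log a)^{s-2}$,

$$
k_s(G)=\Omega_s\!\left(\frac{n^s}{\log a}\Big(\frac{\log a}{a}\Big)^{\binom s2}\right).
$$

This is Post's theorem [9, Theorem 1.3]. Values $2\le a<e^{64}$ are covered by increasing $a$ to $\lceil e^{64}\rceil$, which changes only the constants.

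We first prove the form of the Ajtai–Komlós–Szemerédi bound that we need. The argument is Shearer's induction [10] with a convenient choice of function. See [4] for a related bound under the same triangle hypothesis.

**Lemma 4.** *Let $K\ge1$, and for $x\ge0$ put*

$$
f(x)=\frac14\int_0^1\frac{du}{K+xu},
$$

*so that $f(x)=\log(1+x/K)/(4x)$ for $x>0$. Suppose $G$ has $n$ vertices and average degree $d$, and each vertex lies in at most $K^2$ triangles. Then $\alpha(G)\ge nf(d)$.*

**Proof.** The integral shows that $f$ is decreasing and convex, and that each of $f$, $-xf'$ and $-2K^2f'$ is at most $1/4$. Also

$$
xf+x^2f'=x(xf)'=\frac{x}{4(K+x)}\le\frac14 .
$$

Adding these four bounds gives

$$
(x+1)f(x)+(x^2-x-2K^2)f'(x)\le1. \tag{1}
$$

Use induction on $n$. The case $n=0$, where we set $d=0$, is trivial. Delete a uniformly random vertex $v$ together with its neighbours, leaving a graph with $n'$ vertices and average degree $d'$. Then $\mathbb E n'=n-d-1$.

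The number of deleted edges is $\sum_{u\in N(v)}\deg u-e(G[N(v)])$. Its mean is at least $\frac1n\sum_u(\deg u)^2-K^2\ge d^2-K^2$. Thus $\mathbb E[n'd']\le nd-2d^2+2K^2$, and so

$$
\mathbb E[n'(d'-d)]\le-(d^2-d-2K^2).
$$

Apply the induction hypothesis, the tangent bound $f(d')\ge f(d)+f'(d)(d'-d)$, and (1). Since $f'(d)<0$, we get

$$
\begin{aligned}
\alpha(G)&\ge1+\mathbb E[n'f(d')]\\
&\ge1+(n-d-1)f(d)-(d^2-d-2K^2)f'(d)\ \ge\ nf(d).\qquad\blacksquare
\end{aligned}
$$

The next lemma is a variant of Post's dichotomy between many edges and many triangles [9, Corollary 2.2]. We set both thresholds at the values for a random graph of density $p$. The two outcomes can then be handled by one calculation.

**Lemma 5.** *If $G$ has $n\ge a/p$ vertices and $\alpha(G)\le a$, then $m_2\ge pn^2$ or $m_3\ge p^3n^3$.*

**Proof.** Suppose both fail, and put $K=p^{3/2}n\ge a\sqrt p\ge1$. The numbers of triangles at the vertices sum to $m_3/2<nK^2/2$. So at least $n/2$ vertices lie in at most $K^2$ triangles each. These vertices induce a graph of average degree at most $2pn$. Lemma 4 now gives the contradiction

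$$
a\ \ge\ \frac n2f(2pn)=\frac{\log(1+2p^{-1/2})}{16p}\ >\ \frac{\log a}{64p}=a.\qquad\blacksquare
$$

**Proof of Theorem 3.** Use induction on $s$. The case $s=1$ holds because $ap\ge1$, and the case $s=2$ is given by Theorem 2. Let $s\ge3$. We may assume $x=n-ap^{2-s}>0$, so $n\ge a/p$.

Take $j=1$ if $m_2\ge pn^2$, and $j=2$ otherwise. Put $M=p^{\binom j2}n^j$. By Lemma 5, in both cases

$$
m_j\le M\qquad\text{and}\qquad m_{j+1}\ge Mp^jn .
$$

For each ordered $j$-clique $Q$, let $n_Q$ be its number of common neighbours. Then $\sum_Qn_Q=m_{j+1}$, and the induction hypothesis gives $m_s\ge\sum_QF_{s-j}(n_Q)$.

The function $F_{s-j}$ is convex and nondecreasing, and vanishes at $0$. Apply Jensen's inequality with weight $1/M$ on each $n_Q$ and the remaining weight $1-m_j/M$ on $0$. This gives

$$
m_s\ \ge\ MF_{s-j}(p^jn)
=\frac{p^{\binom j2+\binom{s-j}2+j(s-j)}}{ap}\,n^jx^{s-j}
\ \ge\ \frac{p^{\binom s2}}{ap}\,x^s.\qquad\blacksquare
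$$

**Corollary 6** (Bohman–Mubayi [3, Theorem 2]). *There is $c>0$ such that every graph $G$ with $n\ge3$ vertices and $t$ triangles satisfies*

$$
\alpha(G)\ge c\min\Big\{\sqrt{n\log n},\ y(\log y)^{2/3}\Big\},\qquad\text{where } y=n/t^{1/3}.
$$

**Proof.** Apply Theorem 3 with $s=3$ and $a=\max\{\alpha(G),\lceil e^{64}\rceil\}$. Note that $a=O(\alpha(G))$.

If $n\le2a/p$, then $n\le128a^2/\log a\le a^3$. Hence $\log a\ge\frac13\log n$ and $a^2\ge n(\log n)/384$.

Otherwise $6t\ge(p^2/a)(n/2)^3$, so $y^3\le48\cdot64^2a^3/(\log a)^2\le a^6$. Hence $\log a\ge\frac12\log y>0$ and $a^3=\Omega\big(y^3(\log y)^2\big)$. $\blacksquare$

The second entry of the minimum decreases with $t$, and the two entries have the same order at $t=n^{3/2}\sqrt{\log n}$. This gives the two-case form stated in [3].

**Sharpness.** For completeness, we recall the construction from [3] showing that Corollary 6 has the right order for graphs with at most $t$ triangles, where $1\le t\le\binom n3$. Kim [8] proved that there are triangle-free graphs $H_N$ on $N$ vertices with independence number $O(\sqrt{N\log N})$. Their maximum degree obeys the same bound, since neighbourhoods are independent.

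Let $N=\lceil Cy^2(\log y)^{1/3}\rceil$ for a large constant $C$. If $N\ge n$, take $H_n$, which also covers $t=0$. Otherwise replace the vertices of $H_N$ by cliques of nearly equal sizes summing to $n$, and its edges by complete bipartite graphs. The resulting graph has $O\big((n/N)^3N\sqrt{N\log N}\big)$ triangles, which is at most $t$ when $C$ is large. In both cases the independence number is $O\big(\min\{\sqrt{n\log n},\sqrt{N\log N}\}\big)$, which matches Corollary 6.
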